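\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainA}{Theorem 4.1}
\newtheorem*{mainB}{Corollary 4.2}
\newtheorem*{mainC}{Theorem 5.1}
\newtheorem*{mainD}{Theorem 6.1}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\N}{\mathbb{N}}

\title{\textbf{Finding non-trivial elements in groups:\\ an elementary proof of Chiodo's theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiodo proved that no algorithm finds a non-trivial word of bounded length in every non-trivial finitely presented group. His proof rests on Boone's construction, the Adian--Rabin theorem and Kleene's recursion theorem. We give a proof that needs none of these. It consists of a calculation with $5\times5$ elementary matrices and a one-paragraph diagonal argument, and quotes only Post's encoding of a Turing machine by a semigroup. The same groups give short proofs of Chiodo's theorems on finding non-commuting elements, free splittings and embeddings.
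\end{abstract}

\section{Introduction}

A finite presentation can conceal almost everything about its group. By theorems of Novikov and Boone \cite{Nov,Boone} we cannot in general decide whether a word is trivial, and by theorems of Adian and Rabin \cite{Adian,Rabin} we cannot decide whether the whole group is. Suppose, though, that we are promised that the group is non-trivial. Can we then find a non-trivial element?

Chiodo \cite{Chiodo} raised this question (see also \cite{Shp}), and observed that a negative answer would settle Wiegold's problem on the normal generation of perfect groups. That problem has since been solved by Chen and Lodha \cite{CL}. We know of no answer to Chiodo's question for words of unrestricted length, and we do not give one. Our purpose is to simplify the proof of his main theorem, which answers it for words of bounded length.

\begin{mainA}
For no $k>0$ is there an algorithm which, given a finite presentation of a non-trivial group, returns a word of length at most $k$ representing a non-trivial element.
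\end{mainA}

His three other principal results come from the same construction.

\begin{mainB}
For no $k>0$ is there an algorithm which, given a finite presentation of a non-abelian group, returns two words of length at most $k$ representing non-commuting elements.
\end{mainB}

\begin{mainC}
No algorithm, given a finite presentation $Q$ of a free product of two non-trivial finitely presented groups, returns finite presentations $P_1,P_2$ of non-trivial groups with $\overline P_1*\overline P_2\cong\overline Q$.
\end{mainC}

\begin{mainD}
No algorithm, given finite presentations $P,Q$ such that $\overline P$ embeds in $\overline Q$, returns words for the images of the generators of $P$ under some embedding.
\end{mainD}

These are Theorem 4.2, Corollary 4.4, Theorem 5.5 and Theorem 6.6 of \cite{Chiodo}. The proofs there have two stages, and we simplify both.

The first stage builds groups that are trivial exactly when a computation halts. Chiodo starts from Post's semigroup, applies Boone's construction, and then applies Gordon's version \cite{Gor} of the Adian--Rabin construction. The last two steps depend on the normal form theory of HNN extensions and amalgams. We go from the semigroup to the required group in one step, and prove non-triviality by writing down matrices.

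The second stage defeats a supposed algorithm. In \cite{Chiodo} this passes through selection lemmas for recursively enumerable sets, proved with the $s$-$m$-$n$ and recursion theorems. We instead apply a recursive function to its own index. A reader content to quote the Boone and Adian--Rabin theorems may take the triviality statement of Definition \ref{test} from them; the whole proof of Theorem \ref{main} is then the single paragraph in Section 4. Our groups are also normally generated by an element of order at most $2$, which removes Grushko's theorem and the uniqueness of free decompositions from the proof of Theorem \ref{split}.

Several ingredients are borrowed. The idea of taking a free product of $k+1$ groups, so that a short word misses a factor, is Chiodo's. So are the use of three factors for splittings and of an involution for embeddings. Our commutator relations are Steinberg's, and Lemma \ref{extend} is a pared-down form of the theorem of Krsti\'c and McCool \cite[Theorem 3]{KM} that $\mathrm{St}_n(\Lambda)$ is finitely presented for every finitely presented ring $\Lambda$ and $n\ge4$. We prove the lemma in full. Steinberg groups have recently been used to obtain other finite presentations in \cite{Khanh,OAI}. The device of adjoining letters so that an equation $u=v$ forces a collapse goes back to Markov's work on semigroups \cite{Markov}. The diagonal step is the standard reason why a diagonally non-recursive function is not recursive (see \cite{Joc}).

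\medskip
\noindent\textbf{Notation:} The group given by a presentation $P$ is $\overline P$, and $P*Q$ is the disjoint union of the presentations $P$ and $Q$. Commutators are $[g,h]=ghg^{-1}h^{-1}$. An algorithm need only halt on inputs satisfying the stated promise.

\section{Semigroups and group constructions}

We start from the classical transcription of a Turing machine, with configurations as words and instructions as relations.

\begin{thm}[Post \cite{Post}; see {\cite[Lemma 12.4]{Rot}}]\label{post}
For each recursively enumerable set $E\subseteq\N$ there are a finitely presented semigroup $S$, a word $v$ and a computable sequence of words $u_0,u_1,\dots$ such that $u_m=v$ in $S$ if and only if $m\in E$.
\end{thm}

To pass to groups we imitate multiplication by commutators. In this section $h,i,j,k,l$ lie in $\{1,\dots,5\}$, and words are non-empty and contain no inverses. We consider symbols $x_{ij}(w)$, with $i\ne j$ and $w$ a word, and the relations
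\begin{align}
[x_{ij}(p),x_{kl}(q)]&=1 &&(j\ne k,\ i\ne l),\label{C}\\
[x_{ij}(p),x_{jk}(q)]&=x_{ik}(pq) &&(i,j,k\text{ distinct}).\label{M}
\end{align}
These are the familiar relations between elementary matrices $I+wE_{ij}$ over a ring. It is enough to impose them for short words.

\begin{lem}\label{extend}
Fix an alphabet and $N\ge2$. Suppose that elements $x_{ij}(w)$ of a group $G$ are given for all words of length at most $N$, and satisfy each instance of \eqref{C} and \eqref{M} that involves only such words. Then the family extends, within $G$, to all words, so that \eqref{C} and \eqref{M} always hold.
\end{lem}

\begin{proof}
It suffices to pass from $N$ to $N+1$. Suppose that $pqr$ has length $N+1$ and that $i,j,k,l$ are distinct. Put
\[
X=x_{ij}(p),\qquad Y=x_{jk}(q),\qquad Z=x_{kl}(r),
\]
so that $C=[X,Y]=x_{ik}(pq)$ and $D=[Y,Z]=x_{jl}(qr)$. By \eqref{C}, $X$ commutes with $Z$, and $D$ commutes with $C$ and $Z$. Hence
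\[
XDX^{-1}=[CY,Z]=CDC^{-1}[C,Z]=[C,Z]D.
\]
Thus $[X,D]=[C,Z]$, that is,
\begin{equation}\label{assoc}
[x_{ij}(p),x_{jl}(qr)]=[x_{ik}(pq),x_{kl}(r)].
\end{equation}

Let $w$ have length $N+1$. Each cut $w=pp'$ and each middle index $j\notin\{i,l\}$ give a candidate $[x_{ij}(p),x_{jl}(p')]$ for $x_{il}(w)$. By \eqref{assoc}, two candidates agree if they differ in both cut and middle index. There are at least two cuts and three middle indices, so two candidates with the same cut both agree with one having another cut and the remaining index. Therefore all candidates agree. Define $x_{il}(w)$ to be their common value. This gives \eqref{M}.

For \eqref{C}, let $j\ne k$ and $i\ne l$, and choose $h\notin\{i,j,k,l\}$. Then $x_{ij}(w)=[x_{ih}(p),x_{hj}(p')]$. If $q$ has length at most $N$, both entries of this commutator commute with $x_{kl}(q)$, and so does $x_{ij}(w)$. This proves \eqref{C} when just one word has length $N+1$. The same argument now applies when both do.
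\end{proof}

\begin{thm}\label{groups}
From a finite presentation $\langle A\mid R\rangle$ of a semigroup $S$ and two words $u,v$, one can compute a finite group presentation $\Pi$ with a generator $\tau$ such that:
\begin{enumerate}
\item $\tau^2=1$, and $\tau$ normally generates $\overline\Pi$.
\item If $u=v$ in $S$, then $\overline\Pi$ is trivial.
\item If $u\ne v$ in $S$, then $\overline\Pi$ is non-abelian.
\end{enumerate}
\end{thm}

\begin{proof}
Add three new letters $a,b,e$ to $A$. Let $R'$ consist of $R$, the equation $aub=e$, and the equations $ce=c$ for all letters $c$, old and new. Let $N$ be the greatest length of $avb$ and the words in $R'$. The generators of $\Pi$ are the $x_{ij}(w)$ with $w$ of length at most $N$, and $\tau=x_{12}(e)$. The relations are the instances of \eqref{C} and \eqref{M} among these generators, together with
\begin{equation}\label{R}
x_{ij}(s)=x_{ij}(t)\ \text{ for }(s=t)\in R',\qquad x_{12}(avb)=1,\qquad \tau^2=1.
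\end{equation}

1. For each letter $c$ we have $[x_{ij}(c),x_{jk}(e)]=x_{ik}(ce)=x_{ik}(c)$. Take $c=e$ and work modulo the normal closure of $\tau$. The set of pairs $(i,j)$ with $x_{ij}(e)=1$ contains $(1,2)$ and is closed under changing either entry (keeping the entries distinct), so it contains every pair. The same equation then kills every $x_{ik}(c)$, and \eqref{M} kills the remaining generators.

2. Use Lemma \ref{extend} to define $x_{ij}(w)\in\overline\Pi$ for all $w$. If $(s=t)\in R$, then
\[
x_{12}(psq)=[x_{13}(p),[x_{34}(s),x_{42}(q)]]
\]
is unchanged when $s$ is replaced by $t$. If $u=v$ in $S$, finitely many such replacements and their reverses turn $aub$ into $avb$. Hence $\tau=x_{12}(aub)=x_{12}(avb)=1$, and $\overline\Pi$ is trivial by part 1.

3. Let $M$ be $S$ with an identity $1$ adjoined, and let $V$ be the $\mathbb F_2$-vector space with basis $M\times\N$. List this basis without repetition as $z_0,z_1,\dots$. Let $e$ act on $V$ as the identity, and let the other letters act linearly by
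\[
c(m,n)=(cm,n)\quad(c\in A),\qquad bz_n=(1,n),\qquad
a(m,n)=\begin{cases}z_n&\text{if }m=u,\\0&\text{otherwise.}\end{cases}
\]
Words act by composition. Then $aub$ is the identity and, as $u\ne v$, $avb$ is zero. The other equations of $R'$ clearly hold. So the elementary matrices $I+wE_{ij}$ over $\mathrm{End}(V)$ satisfy \eqref{C}, \eqref{M} and \eqref{R}, and $x_{ij}(w)\mapsto I+wE_{ij}$ is a representation of $\overline\Pi$. It sends $[x_{12}(e),x_{23}(e)]$ to $I+E_{13}\ne I$.
\end{proof}

\section{Tools from recursion theory}

Let $\varphi_0,\varphi_1,\dots$ be a standard list of the partial recursive functions. The set of pairs $(n,F)$, with $F\subset\N$ finite, for which $\varphi_n(n)$ is defined and lies in $F$ is recursively enumerable. Code these pairs by integers.

\begin{defn}\label{test}
Applying Theorems \ref{post} and \ref{groups} to this set gives finite presentations $\Pi(n,F)$, computable from $n$ and $F$, such that
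\[
\overline\Pi(n,F)\text{ is trivial}\iff\varphi_n(n)\text{ is defined and lies in }F.
\]
\end{defn}

In each of the next three proofs a supposed algorithm yields a total recursive function $f$. We write $f=\varphi_d$ and look at $n=d$, where $\overline\Pi(d,F)$ is trivial exactly when $f(d)\in F$.

\section{Finding short non-trivial words}

\begin{thm}\label{main}
For no $k>0$ is there an algorithm which, given a finite presentation of a non-trivial group, returns a word of length at most $k$ representing a non-trivial element.
\end{thm}

\begin{proof}
Suppose there is one. For $0\le i\le k$ let $F_i=\{0,\dots,k\}\setminus\{i\}$, and put
\[
Q_n=\Pi(n,F_0)*\dots*\Pi(n,F_k).
\]
No number lies in every $F_i$, so some factor is non-trivial. The algorithm therefore returns, for every $n$, a word $w_n$ of length at most $k$ that is non-trivial in $\overline Q_n$. There are $k+1$ factors, so we may let $f(n)$ be the least $i$ such that $w_n$ involves no generator of $\Pi(n,F_i)$. The function $f$ is total and recursive; say $f=\varphi_d$. If $w_d$ involves a generator of $\Pi(d,F_i)$, then $i\ne f(d)$, so $\varphi_d(d)\in F_i$ and that factor is trivial. Thus every letter of $w_d$ is trivial in $\overline Q_d$, a contradiction.
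\end{proof}

\begin{cor}
For no $k>0$ is there an algorithm which, given a finite presentation of a non-abelian group, returns two words of length at most $k$ representing non-commuting elements.
\end{cor}

\begin{proof}
The groups $\overline Q_n$ above are non-abelian by Theorem \ref{groups}. Two elements that do not commute are both non-trivial, so we may take the first word returned as $w_n$ and repeat the argument.
\end{proof}

\section{Finding splittings}

From now on we use one fact about free products: an element of finite order in $G_1*G_2$ is conjugate into $G_1$ or $G_2$ \cite[Theorem IV.1.6]{LS}.

\begin{thm}\label{split}
No algorithm, given a finite presentation $Q$ of a free product of two non-trivial finitely presented groups, returns finite presentations $P_1,P_2$ of non-trivial groups with $\overline P_1*\overline P_2\cong\overline Q$.
\end{thm}

\begin{proof}
Suppose there is one, and put
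\[
Q_n=\Pi(n,\{0\})*\Pi(n,\{1\})*\Pi(n,\{2\}).
\]
At most one factor is trivial, so the algorithm returns some $P_1,P_2$. Identify $\overline Q_n$ with $\overline P_1*\overline P_2$ by any isomorphism. The normal generators $\tau$ of the three factors have finite order, so two of them are conjugate into the same $\overline P_j$, say $\overline P_1$. The projection onto $\overline P_2$ kills these two elements, and hence their two factors. So the third factor maps onto $\overline P_2$.

An epimorphism between finitely presented groups can be found by exhaustive search if one exists. It is certified by images for the generators, preimages for the target's generators, and derivations of finitely many equations. Search in parallel for an epimorphism from some $\overline\Pi(n,\{i\})$ onto $\overline P_1$ or $\overline P_2$, and let $f(n)$ be the first $i$ found. Then $f$ is total and recursive, and $\overline\Pi(n,\{f(n)\})$ is always non-trivial. But if $f=\varphi_d$, then $\overline\Pi(d,\{f(d)\})$ is trivial.
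\end{proof}

\section{Finding embeddings}

\begin{thm}\label{embed}
No algorithm, given finite presentations $P,Q$ such that $\overline P$ embeds in $\overline Q$, returns words for the images of the generators of $P$ under some embedding.
\end{thm}

\begin{proof}
Suppose there is one. Put $P=\langle t\mid t^2\rangle$ and $Q_n=\Pi(n,\{0\})*\Pi(n,\{1\})$. Some factor is non-trivial, and its normal generator $\tau$ has order $2$. So $\overline P$ embeds in $\overline Q_n$, and the algorithm gives a word $w_n$ of order $2$. This is conjugate into a factor, and so becomes trivial when that factor is killed.

For $i=0,1$ in parallel, search for a derivation of $w_n=1$ from the relations of $Q_n$ together with the relations killing the generators of $\Pi(n,\{i\})$. Let $f(n)$ be the first $i$ found. Then $f$ is total and recursive; say $f=\varphi_d$. The factor $\overline\Pi(d,\{f(d)\})$ is already trivial, so $w_d=1$ in $\overline Q_d$, a contradiction.
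\end{proof}

\section{Applications}

The two classical results behind the original proof are now by-products.

\begin{cor}[Adian, Rabin; Novikov, Boone]
The triviality problem for finite presentations is unsolvable, and some finitely presented group has unsolvable word problem.
\end{cor}

\begin{proof}
Take $E$ non-recursive in Theorem \ref{post}. The first claim follows from Theorem \ref{groups}. For the second, repeat that construction with $N\ge2$ bounding the lengths of the words in $R$, imposing only \eqref{C}, \eqref{M} and $x_{ij}(s)=x_{ij}(t)$ for $(s=t)\in R$. This group does not depend on $m$, and \eqref{M} lets us compute words for $x_{12}(au_mb)$ and $x_{12}(avb)$. They are equal if $m\in E$, by the proof of part 2. Otherwise the representation in part 3, with $u=u_m$, separates them.
\end{proof}

\end{document}
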